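\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\st}{{}^*}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Vol}{\operatorname{Vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

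\begin{document}

\title[Monogenic fields with non-generic Galois group]{The number of monogenic fields with non-generic\\ Galois group ordered by discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we count monogenic number fields whose Galois group is not the full symmetric group. For all $k,m\geq2$, we give an asymptotic formula for the number of monogenic fields of degree $km$ and bounded discriminant which have a subfield of degree $m$, and we show that almost all of them come from composite polynomials $g(h(x))$. We deduce that for every even $n\geq 6$, the number of monogenic fields of degree $n$ and discriminant at most $X$ with Galois group other than $S_n$ is asymptotic to a constant times $X^{1/4+1/n}$. For $n=4$ the order of magnitude is $X^{1/2}\log X$. The proofs rest on Vojta's truncated height inequality, a proof of which was announced in December 2026.
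\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A monic irreducible polynomial $f\in\bZ[x]$ defines an order $\bZ[x]/(f)$ whose discriminant is the discriminant $\Delta(f)$ of $f$. This is the monic case of the construction of Birch and Merriman \cite{BM}. It is hard to count the fields whose rings of integers arise in this way, because a polynomial of small discriminant may have very large coefficients.

\begin{definition}
A monic polynomial $f=x^n+f_1x^{n-1}+\cdots+f_n\in\bZ[x]$ is \emph{normalized} if $0\leq f_1<n$, and \emph{maximal} if $\bZ[x]/(f)$ is the ring of integers of a number field. A field is \emph{monogenic} if it arises from a maximal polynomial. Its Galois group, meaning that of its Galois closure, is \emph{non-generic} if it is not $S_n$.
\end{definition}

Bhargava, Shankar, and Wang \cite{BSW} proved that there are $\gg X^{1/2+1/n}$ monogenic $S_n$-fields of absolute discriminant at most $X$, and conjectured that this exponent is optimal. Alp\"oge, Bhargava, and Shnidman \cite{ABS} proved that a positive proportion of cubic fields fail to be monogenic without any local obstruction.

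For non-generic groups, the closest work is that of Tsang and Xiao \cite{TX}. They studied the quartic $D_4$-fields whose ring of integers comes from a binary quartic form, or equivalently has a monogenic cubic resolvent. They showed that such a form is a composition of quadratic forms, and used this to count the fields by conductor. When ordering by discriminant, they obtained the lower bound $X^{1/2}(\log X)^2$ and the upper bound $X^{1/2+o(1)}$. Their method is special to degree four, and it does not tell which of these fields are themselves monogenic.

Our purpose is to count monogenic fields with a subfield, by discriminant and in every degree. Let $k,m\geq2$ and $n=km$. Write $N_{k,m}(X)$ for the number of isomorphism classes of monogenic fields $L$ of degree $n$ with $|\disc(L)|\leq X$ which have a subfield of degree $m$. Put
\[
e=e_{k,m}=\begin{cases}\dfrac{k+2}{2n}&\text{if }k\geq m,\\[2ex]
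\dfrac{n(m+1)+(k+1)(k-2)}{2n(n-1)}&\text{if }k\leq m.\end{cases}
\]
Throughout, $g$ and $h$ denote monic polynomials of degrees $m$ and $k$, with coefficients $g_j$ and $h_j$ indexed as above. Let $v_k$ be the volume of the set of real $h$ with $h_1=0$ and $|\Delta(h)|\leq1$. Let $v_{k,m}$ be the volume of the set of real pairs $(g,h)$ with $g_1=h_1=0$ and $|\Delta(g\circ h)|\leq 1$. Let $\mu$ be the product, over all primes $p$, of the probability that $\bZ_p[x]/(g\circ h)$ is a maximal order for random $g,h\in\bZ_p[x]$. Let $\mu(g)$ be the same product with $g$ held fixed. Finally, put $w=1$ if $k=2$ and $w=2$ otherwise.

All theorems in this introduction are deduced from Vojta's inequality; see Remark \ref{status}. The main one is the following:

\begin{theorem}\label{MT}
We have $N_{k,m}(X)\sim c_{k,m}X^e$ if $k\neq m$, and $N_{k,m}(X)\sim c_{k,m}X^e\log X$ if $k=m$. The constant is positive and finite, and is given by
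\[
c_{k,m}=\begin{cases}
\dfrac{n}{w}\,v_{k,m}\,\mu&\text{if }k<m,\\[2ex]
\dfrac{k(k+2)}{2(k+1)w}\,v_k^2\,\mu&\text{if }k=m,\\[2ex]
\dfrac{k}{2}\,v_k\displaystyle\sum_g\frac{\mu(g)}{|\Delta(g)|^{(k+2)/(2m)}}&\text{if }k>m,
\end{cases}
\]
where the sum is over the normalized maximal polynomials of degree $m$.
\end{theorem}

\begin{remark}
For $k\leq m$, almost all of these fields have Galois group $S_k\wr S_m$, and the constant is a product of local densities. For $k>m$, each monogenic field of degree $m$ is the subfield of a positive proportion of them. Restricting the sum to $\Gal(g)\simeq H$ then counts the monogenic fields with group $S_k\wr H$. A sum over subfields also appears when all quartic $D_4$-fields are ordered by discriminant \cite{CDO}.
\end{remark}

A maximal polynomial whose field has a subfield need not be composite, as $x^4+x^3+x^2+x+1$ shows. The main step towards Theorem \ref{MT} is that such polynomials are rare:

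\begin{theorem}\label{structure thm}
There is $\delta=\delta(n)>0$ with the following property. Among the normalized maximal polynomials $f$ of degree $km$ with $|\Delta(f)|\leq X$ whose field has a subfield of degree $m$, all but $O(X^{e-\delta})$ are of the form $g\circ h$ with $g,h\in\bZ[x]$.
\end{theorem}

We shall also bound the contribution of the primitive groups. Let $N_n'(X)$ be the number of isomorphism classes of monogenic fields $L$ of degree $n$ with $|\disc(L)|\leq X$ and non-generic Galois group.

\begin{theorem}\label{vdW thm}
For even $n\geq6$, we have $N_n'(X)\sim c_{n/2,2}X^{1/4+1/n}$. For odd $n\geq5$, we have $N_n'(X)\ll X^{1/4+1/n-\delta}$ for some $\delta>0$. Moreover,
\[
N_4'(X)\sim\frac13\prod_p\left(1-\frac{2p-1}{p^3}\right)X^{1/2}\log X,
\]
and the same formula counts the monogenic quartic $D_4$-fields.
\end{theorem}

Thus in every even degree, almost all monogenic fields with non-generic Galois group have a quadratic subfield. Comparing with the lower bound of \cite{TX}, we also see that only a proportion $O(1/\log X)$ of the quartic $D_4$-fields with monogenic cubic resolvent are monogenic.

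Theorem \ref{vdW thm} may be viewed as a version of van der Waerden's problem in which maximal polynomials are ordered by discriminant. For polynomials ordered by the size of their coefficients, see Bhargava \cite{Bha} and Ben-Porath \cite{BP}.

\begin{remark}\label{status}
Our input is Theorem \ref{Vojta} below, conjectured by Vojta \cite{Voj}. A proof was announced, together with a Lean formalization, in the preprint \cite{OAI} of 11 December 2026. Alp\"oge announced a proof of Vojta's conjecture on 7 December 2026. We have not verified these proofs, and a reader who does not wish to rely on them should regard our results as conditional on Theorem \ref{Vojta}. We obtain no error term in Theorem \ref{MT}, and for odd $n$ we do not determine the order of $N_n'(X)$.
\end{remark}

\subsection{Structure of the argument}

The argument has three components. In Section \ref{forms section} we turn Vojta's inequality into a counting device. It bounds the size of a Zariski dense set of rational points by a product of local ``costs'' attached to a differential form. The idea of deriving counting bounds from Vojta's inequality goes back to McKinnon \cite{McK}. Jeong, Oh, and Park \cite{JOP} applied the inequality to many nearby points of $\bP^1$ at once, and thereby counted elliptic curves by conductor. We follow the same plan. In higher dimension the nearby points must also be kept Zariski dense, and this is done in Lemma \ref{refine}.

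In Section \ref{upper section} we construct suitable forms on an arbitrary subvariety of $\bA^n/G$. Forms built from differences of roots were used on such subvarieties by Ben-Porath \cite{BP}, for the ordering by coefficients. The new point is that maximality makes many other functions of the roots into units. When the roots fall into $m$ blocks, these units let us build the form almost entirely from one block, so that ramification in the other blocks costs little or nothing. This gives the exponent $e$, and shows that it can only be attained by composite polynomials.

Finally, we count the composite polynomials. Section \ref{cusp section} removes the cusps. Section \ref{count section} applies a square-free sieve and shows that almost every field occurs exactly $w$ times.

Implied constants may depend on $n$. The letter $\delta$ denotes a positive constant which may change from line to line, and $\dlog u=du/u$.

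\section{Differential forms and upper bounds for rational points}\label{forms section}

We use the following case of \cite[Theorem A]{OAI}, as stated in \cite[Theorem 2.2]{JOP}.

\begin{theorem}[Vojta's inequality]\label{Vojta}
Let $V$ be a smooth projective variety over $\bQ$, let $\cD$ be a reduced divisor with geometric normal crossings, and let $H$ be an ample divisor. Fix a model over $\bZ[1/N_0]$, an integer $r\geq1$, and $\ep>0$. Then
\[
h_{K_V+\cD}(P)\leq N^{(1)}(\cD,P)+\frac{\log|\disc\bQ(P)|}{[\bQ(P):\bQ]}+\ep h_H(P)+O(1)
\]
for all points $P$ of degree at most $r$ outside a proper closed subset. Here $[\bQ(P):\bQ]\,N^{(1)}(\cD,P)$ is the sum of $\log N\mathfrak p$ over the primes $\mathfrak p\nmid N_0$ of $\bQ(P)$ modulo which $P$ meets $\cD$.
\end{theorem}

The subvarieties that we meet will move with $X$. We therefore regard a sequence of potential counterexamples to an upper bound as a single object in an ultrapower, taken along a non-principal ultrafilter on $\mathbb N$. In this language, $X$ is an infinite element of $\st\mathbb R$, sets of points are internal, primes are those of $\st\bZ$, and $o(1)$ is an infinitesimal. Dimensions, degrees, implied constants, $\ep$, and $\delta$ are standard. Besides transfer, we only use saturation: a countable family of internal sets with the finite intersection property has non-empty intersection.

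\begin{definition}
An element of $\st\bQ$ is \emph{moderate} if its height is $X^{O(1)}$. Let $A$ be a non-empty internal set of points of an affine space, with moderate coordinates. An internal subset is \emph{large} if it has at least $X^{-o(1)}\#A$ elements. We say that $A$ is \emph{dense} in a variety $Y\supset A$ over $\st\ol\bQ$ if no proper closed subset of $Y$ contains a large subset of $A$.
\end{definition}

Every $A$ has a large subset which is dense in an irreducible variety: take a minimal closed set $Y$ for which $A\cap Y$ is large. The moderate elements form a field, and $Y$ is the closure of a set of points over this field. Hence $Y$ is defined over a finitely generated field $F_0$ of moderate elements. We call $y\in A$ \emph{generic} if $F_0(y)\simeq F_0(Y)$. If $A$ is dense in $Y$, then by saturation it contains generic points over any countable field of definition.

Fix an embedding $\ol\bQ\subset\bC$, and for each $p$ an extension $v_p$ of the $p$-adic valuation to $\ol\bQ$, with inertia group $I_p$. For $u\neq0$, put
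\[
\delta_p(u)=\begin{cases}1&\text{if }v_p(u)\neq0,\\ 1-1/\#(I_pu)&\text{if }v_p(u)=0.\end{cases}
\]

\begin{definition}
Let $F/F_0$ be finitely generated, and let $E/F$ be finite and Galois. A \emph{form} on $F/F_0$ is a non-zero element $\sigma$ of $(\det\Omega_{F/F_0})^{\otimes r}$, for some $r\geq1$. A \emph{presentation} of $\sigma$ over $E$ is an identity
\[
\sigma=\phi\prod_{\nu=1}^r\ \bigwedge_{u\in U_\nu}\dlog u,\qquad\text{where }\phi\in E^\times\text{ and }U_\nu\subset E^\times.
\]
When $F\subset\st\bQ$ and $E\subset\st\ol\bQ$, the \emph{costs} of this presentation are
\[
c_\infty=\frac1r\log|\phi|\qquad\text{and}\qquad c_p=\frac1r\left(\sum_{\nu=1}^r\max_{u\in U_\nu}\delta_p(u)-v_p(\phi)\right).
\]
\end{definition}

We shall always fix finitely many presentations, and choose one of them at each place in an internal way. Our goal in this section is:

\begin{theorem}\label{counting}
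Let $A$ be dense in a variety $Y$ of dimension $d\geq1$, and let $F_0$ be as above. Let $\sigma$ be a form on $F_0(Y)/F_0$ with finitely many presentations over $E$. Let $Q_0$ be a non-zero moderate integer, and let $T=X^{O(1)}$. Suppose that for each generic $y\in A$, we can extend evaluation at $y$ to $E$ and choose presentations so that $\phi=1$ at every $p\mid Q_0$, and
\[
c_\infty+\sum_{p\nmid Q_0}c_p\log p\leq\log T.
\]
Then $\#A\leq TX^{o(1)}$.
\end{theorem}

\subsection{A product formula for costs}

\begin{proposition}\label{product}
Let $F$ be a finitely generated field of moderate elements, transcendental over $\bQ$, and let $\sigma$ be a form on $F/\bQ$. For any choice of presentations, we have
\[
c_\infty+\sum_pc_p\log p\geq-o(\log X).
\]
\end{proposition}

\begin{proof}
Choose a smooth projective model $V$ of $F$, and let $W$ be its normalization in $E$. We may assume that a simple normal crossings divisor $\cD$ contains the divisor of $\sigma$, the branch locus of $W\to V$, and the images of the divisors of all the functions $\phi$ and $u$.

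Put $N=[E:F]$, and take a sufficiently divisible multiple $N_0$ of $N$. Over $\bZ[1/N_0]$, the scheme $V$ is then smooth and $\cD$ has relative normal crossings. Away from $\cD$, the cover is \'etale, $\sigma$ has no zero or pole, and all $\phi$ and $u$ are units.

The inclusion $F\subset\st\bQ$ is a point $P\in V(\st\bQ)$ of logarithmic height $O(\log X)$, which lies on no proper closed subset defined over $\bQ$. View $\sigma$ as a rational section of $r(K_V+\cD)$, and put $\lambda_p=-\frac1r\log\|\sigma(P)\|_p$, using the model metric for $p\nmid N_0$. Theorem \ref{Vojta} gives
\begin{equation}\label{V1}
\sum_{p\leq\infty}\lambda_p\leq\sum_{\substack{p\nmid N_0\\ P\bmod p\,\in\,\cD}}\log p+o(\log X).
\end{equation}
The form $\sigma/\phi$ has logarithmic poles, so it is a regular section of the pullback of $r(K_V+\cD)$ to $W$. Its norm is therefore bounded at each place. Hence $\lambda_\infty\geq-c_\infty-O(1)$, and $\lambda_p\geq-c_p\log p-O(1)$ for $p\mid N_0$. If $p\nmid N_0$ and $P$ does not meet $\cD$ modulo $p$, then $\lambda_p=c_p=0$. By (\ref{V1}), it suffices to show that
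\begin{equation}\label{local}
\lambda_p\geq(1-c_p)\log p
\end{equation}
for the remaining primes. By transfer, we may argue with an ordinary prime and an ordinary point, where $I_p$ acts on $E$ through $\Gal(E/F)$.

Let $\cO$ be the completion of $\bZ_p^{\mathrm{ur}}$. The completed local ring of $V_\cO$ at the reduction of $P$ is $\cO[[z_1,\dots,z_d]]$, where $d=\dim V$ and $\cD$ is given by $z_1\cdots z_s=0$. Put $m_j=v_p(z_j(P))\geq1$ for $j\leq s$, and $m_j=0$ for $j>s$. By Abhyankar's lemma \cite[XIII, 5.3]{SGA}, the cover $W$ is dominated by the ring obtained by adjoining $z_1^{1/N},\dots,z_s^{1/N}$. Choose the dominating map, and a lift of $P$, compatibly with the given point of $W$. An element of $I_p$ which multiplies $p^{1/N}$ by $\zeta$ then acts on $E$ by the substitution $z_j^{1/N}\mapsto\zeta^{m_j}z_j^{1/N}$.

Each function $u$ is a unit away from $\cD$, so it has an expansion
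\[
u=z^{\mathbf a}\sum_{\mathbf b\geq0}u_{\mathbf b}z^{\mathbf b},\qquad\text{where }u_{\mathbf b}\in\cO\text{ and }u_{\mathbf 0}\in\cO^\times.
\]
In the basis $\dlog z_1,\dots,\dlog z_s,dz_{s+1},\dots,dz_d$, the coordinates $\ell_j(u)$ of $\dlog u$ are therefore integral. Put $\mathbf m'=\mathbf m/\gcd(\mathbf m)$. We claim that at $P$,
\[
v_p\Bigl(\sum_jm_j'\ell_j(u)\Bigr)\geq1-\delta_p(u).
\]
This is clear if $v_p(u)\neq0$. Otherwise $\mathbf m\cdot\mathbf a=0$, and the sum is a unit times $\sum(\mathbf m'\cdot\mathbf b)u_{\mathbf b}z^{\mathbf b}$. If $\#(I_pu)=\ell$, then $\mathbf m\cdot\mathbf b\in\ell^{-1}\bZ$ whenever $u_{\mathbf b}\neq0$. Each non-zero term thus has valuation at least $1/\ell$, which proves the claim.

Some $m_j'$ is prime to $p$. A column operation now shows that $\det(\ell_j(u))_{u\in U_\nu}$ has valuation at least $1-\max_{u\in U_\nu}\delta_p(u)$. Summing over $\nu$ gives (\ref{local}).
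\end{proof}

\subsection{Passing to a residue class without losing density}

The second moment estimate in the next proof is that of Gallagher's larger sieve \cite{Gal}.

\begin{lemma}\label{refine}
Let $A$ be dense in $Y$, where $d=\dim Y\geq1$, and put $Q=(\#A)^{1/(d+1)}$. Let $x$ be an injective internal function on $A$ with moderate values. Let $\Pi$ be an internal function on $A$ whose values are non-zero moderate integers. Then there is a prime $q\in[Q,2Q]$ and a subset $A'\subset A$, dense in $Y$ and of size $\gg\#A/Q$, on which $q\nmid\Pi$ and $x$ is constant in $\bP^1(\bF_q)$.
\end{lemma}

\begin{proof}
A single point is not large, so $Q\geq X^\delta$. Let $q$ be a random prime in $[Q,2Q]$. It divides a given non-zero moderate integer with probability at most $X^{o(1)}/Q$. For $r\in\bP^1(\bF_q)$, let $A_{q,r}$ be the set of $y\in A$ with $x(y)\equiv r$.

Fix a degree $J$, and consider only hypersurfaces of degree at most $J$ which do not contain $Y$. By density, each of them contains at most $X^{-\delta}\#A$ points of $A$. Let $Z_{q,r}$ be one which contains the most points of $A_{q,r}$. We claim that for random $y\in A$ and some $\delta_J>0$,
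\begin{equation}\label{claim}
\Pr\bigl(y\in Z_{q,x(y)}\bigr)\leq X^{-2\delta_J}.
\end{equation}

Suppose not. Then there is a large subset $A_0$, each point of which satisfies $y\in Z_{q,x(y)}$ for a proportion at least $X^{-o(1)}$ of the primes. We shall construct large subsets $A_0\supset\cdots\supset A_d$ such that $A_j$ is partitioned into $O(Q^j)$ parts $C$, each contained in an irreducible variety $Y_C$ of bounded degree and of dimension at most $d-j$. For $j=d$ this contradicts $\#A=Q^{d+1}$.

Given $A_j$ with $j<d$, discard the parts with fewer than $Q$ points; what remains is large. Let $C_q$ be the set of $y\in C$ with $Y_C\subset Z_{q,x(y)}$. Let $\nu_{C,q}$ be the number of $r$ with $Y_C\subset Z_{q,r}$, and let $\kappa_{C,q}$ be the number of pairs in $C^2$ at which $x$ takes congruent values. Then $(\#C_q)^2\leq\nu_{C,q}\kappa_{C,q}$, and
\[
\bE\,\kappa_{C,q}\leq\frac{(\#C)^2X^{o(1)}}{Q},\qquad
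\sum_C\nu_{C,q}\#C\leq\sum_r\#(A\cap Z_{q,r})\ll QX^{-\delta}\#A.
\]
The Cauchy--Schwarz inequality gives $\bE\sum_C\#C_q\leq X^{-\delta/2+o(1)}\#A$. Hence for some $q$, the points $y\in A_j$ for which $Z_{q,x(y)}$ contains $y$ but not $Y_C$ form a large set $A_{j+1}$. Partition it according to $C$, the class $r$, and the components of $Y_C\cap Z_{q,r}$. By B\'ezout's theorem, this completes the induction and proves (\ref{claim}).

With probability at least $1/2$, the class $A_{q,x(y)}$ has at least $\#A/(6Q)$ points. By Markov's inequality, each of the following has probability $1-o(1)$: at least half of the points of the class satisfy $q\nmid\Pi$; and no hypersurface as above contains more than a proportion $X^{-\delta_J}$ of the class. By saturation, one class has these properties for every $J$. Let $A'$ be the set of its points with $q\nmid\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{counting}}

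Choose a linear form $x$ which is injective on $A$ and has integer coefficients of size at most $(\#A)^2$. Adjoin these coefficients to $F_0$, which does not affect the hypotheses. Complete $x$ to a transcendence basis $x,x_2,\dots,x_d$ of $F_0(Y)/F_0$, and write
\[
\sigma=J\cdot(dx\wedge\dlog x_2\wedge\cdots\wedge\dlog x_d)^r,\qquad\text{where }J\in F_0(Y).
\]
Let $\Pi(y)$ be the product of $Q_0$ with the numerators and denominators of the values at $y$ of $x$, $J$, and the non-zero coefficients of the minimal polynomials of the functions $\phi$. Put $\Pi(y)=1$ if one of these values is zero or undefined. For generic $y$ and $p\nmid\Pi(y)$, every presentation has $c_p\geq0$.

Let $\ep>0$. Apply Lemma \ref{refine} a bounded number of times, multiplying $\Pi$ by each prime that is used. We obtain a square-free integer $q\geq(\#A)^{1-\ep}$ and a set $A'$, dense in $Y$, on which $q$ is prime to $\Pi$ and $x$ is constant modulo $q$.

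Choose $y_1,\dots,y_N\in A'$ so that $y_a$ is generic over $F_0(y_1,\dots,y_{a-1})$. Let $\{t_i\}$ be a transcendence basis of $F_0/\bQ$. Then
\[
\Sigma=\Bigl(\bigwedge_i\dlog t_i\Bigr)^r\wedge\sigma(y_1)\wedge\cdots\wedge\sigma(y_N)
\]
is a form on $F_0(y_1,\dots,y_N)/\bQ$. Let $Q_1$ be the product of $Q_0$ with the numerators and denominators of the $t_i$.

At the places not dividing $q$, take the product of the presentations given by the hypothesis. Its cost is at most $1$ if $p\mid Q_0$. It is at most $1+\sum_ac_p(y_a)$ at the other primes dividing $Q_1$, and at most $\sum_ac_p(y_a)$ at all remaining places.

At $p\mid q$, use the displayed formula for $\sigma$, and replace $dx(y_a)$ by $d(x(y_a)-x(y_1))$ for $a\geq2$. This gives a presentation with
\[
\phi=\Bigl(x(y_1)\prod_{a\geq2}(x(y_a)-x(y_1))\Bigr)^r\prod_aJ(y_a).
\]
Its cost is at most $2-N$, which is at most $2-N+\sum_ac_p(y_a)$. Proposition \ref{product} now yields
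\[
(N-2)\log q\leq N\log T+\log|Q_1|+o(\log X).
\]
The integer $Q_1$ is moderate and independent of $N$. Taking $N$ large and $\ep$ small proves the theorem.\qed

\section{Upper bounds for maximal polynomials with given Galois group}\label{upper section}

Put
\[
\alpha=\frac{k+2}{2n},\quad\alpha'=\alpha-\frac1{n(k-1)},\quad\beta=\frac12+\frac1m,\quad\xi_0=\max\left\{0,\frac{k(m-k)}{2(n-1)}\right\}.
\]
Then $\xi_0<1/2$, and a direct calculation gives
\begin{equation}\label{exponents}
\alpha+\frac{\xi_0(m-1)}n=e\qquad\text{and}\qquad\beta-\frac{\xi_0(k-1)}n\leq ke,
\end{equation}
with equality in the second relation exactly when $k\leq m$. We shall prove:

\begin{theorem}\label{imprimitive}
Let $\xi\in[0,1/2]$ be rational and let $D,R\geq1$. Consider the normalized maximal polynomials of degree $n$ whose field $L$ has a subfield $K$ of degree $m$ with $|\disc K|\leq D$ and $|\disc L|/|\disc K|^k\leq R$. Their number is
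\[
\ll_{\xi,\ep}D^\beta R^\alpha\left(\frac{R^{m-1}}{D^{k-1}}\right)^{\xi/n}(DR)^\ep.
\]
If the polynomials of the form $g\circ h$ are omitted, then $\alpha$ may be replaced by $\alpha'$.
\end{theorem}

\begin{theorem}\label{primitive}
Let $n\geq4$, and let $G\neq S_n$ be primitive of degree $n$. There are $O(X^{1/4+1/n-\delta})$ normalized maximal polynomials with Galois group $G$ and $|\Delta(f)|\leq X$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{structure thm}]
Take $\xi$ slightly larger than $\xi_0$. By (\ref{exponents}), the second bound in Theorem \ref{imprimitive} is $O((D^kR)^{e-\delta})$. Now sum over the powers of two $D$ and $R$ with $D^kR\ll X$.
\end{proof}

\subsection{Random bases}\label{random}

Write $\theta_1,\dots,\theta_n$ for the roots of $f$.

\begin{lemma}\label{height}
If $f\in\bZ[x]$ is monic and separable, then $|\theta_i-\theta_j|^{\pm1}\leq|2\Delta(f)|^{O(1)}$ for $i\neq j$.
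\end{lemma}

\begin{proof}
Apply Theorem \ref{Vojta} to $\bP^1$, the divisor $\{0,1,\infty\}$, and the points $(\theta_i-\theta_j)/(\theta_i-\theta_l)$. These points meet the divisor only at primes dividing $\Delta(f)$, and their fields ramify only at such primes. Their logarithmic heights are therefore $O(\log|2\Delta(f)|)$. This bounds the ratio of any two distances between roots, and the product of all the distances is $|\Delta(f)|^{1/2}$.
\end{proof}

\begin{lemma}\label{inertia}
Let $f$ be maximal, let $p>n$, and let $\gamma$ generate the image of $I_p$ in $S_n$. Then $v_p(\theta_i-\theta_j)=1/\ell$ if $i\neq j$ lie in the same $\ell$-cycle of $\gamma$, and $v_p(\theta_i-\theta_j)=0$ if they lie in different cycles.
\end{lemma}

\begin{proof}
The ring $\bZ_p^{\mathrm{ur}}[x]/(f)$ is the product of the rings $\bZ_p^{\mathrm{ur}}[p^{1/\ell}]$, one for each cycle. A generator of this product has distinct residues in the factors. In each factor with $\ell>1$, its coefficient of $p^{1/\ell}$ is a unit.
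\end{proof}

In particular $v_p(\Delta(f))=\ind(\gamma)$. Here $\ind(\gamma)=\sum_j(1-1/\ell_j)$, where $\ell_j$ is the length of the cycle containing $j$.

Now fix a transitive group $G\leq S_n$. Take an internal set of normalized maximal polynomials with moderate discriminants, whose roots are labelled so that the Galois group is $G$. By Lemma \ref{height}, they give moderate rational points of the affine variety $\bA^n/G$. Pass to a large subset $A$ on which $f_1$ is constant and which is dense in a variety $Y$. If $d=\dim Y$ is zero, then the original set has $X^{o(1)}$ elements, which is always acceptable. So let $d\geq1$.

For generic $y\in A$, the field $E=F_0(\theta_1,\dots,\theta_n)$ is Galois over $F_0(y)$ with group $G$. The differentials $\dlog(\theta_i-\theta_j)$ span the $d$-dimensional space $\Omega=\Omega_{E/F_0}$, because $f_1$ is constant.

By a \emph{random basis} we mean a random set $U$ of monomials in the $(\theta_i-\theta_j)^{\pm1}$ such that $\{\dlog u\}_{u\in U}$ is a basis of $\Omega$. We require its distribution to be finitely supported, rational, and $G$-invariant. Multiply the corresponding wedge products, with even multiplicities proportional to their probabilities. The result is $G$-invariant, so it is a form on $F_0(Y)/F_0$. It has a presentation with $\phi=1$ and
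\[
c_p=\bE\max_{u\in U}\delta_p(u).
\]
This cost vanishes for $p\nmid\Delta(f)$. We shall apply Theorem \ref{counting} with $Q_0$ a multiple of $n!$, so only the primes in Lemma \ref{inertia} matter.

\subsection{Proof of Theorem \ref{imprimitive}}\label{imp proof}

Take $X=D^kR$. The subfield $K$ divides the roots into blocks $B_1,\dots,B_m$ of size $k$. Put $P_b(x)=\prod_{j\in B_b}(x-\theta_j)$, and call $B_1$ the \emph{anchor}. For $i,i'\in B_1$ and $j\in B_b$ with $b\neq1$, we consider
\begin{itemize}
\item the \emph{edges} $\theta_i-\theta_{i'}$ and the \emph{ratios} $P_b(\theta_i)/P_b(\theta_{i'})$,
\item the \emph{norm links} $P_b(\theta_i)$ and the \emph{root links} $\theta_j-\theta_i$.
\end{itemize}
Let $\Omega_1\subset\Omega$ be spanned by the differentials of the edges and the ratios.

\begin{lemma}\label{links}
Modulo $\Omega_1$, the differentials of any two links to the same block $B_b$ span the same subspace.
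\end{lemma}

\begin{proof}
Subtract $\theta_i$ from all of the roots. Write $P_b=P_1+\lambda P$, where $\lambda=P_b(\theta_i)$ and $\deg P<k$. The values of $P$ on the anchor are ratios. By interpolation, the coefficients of $P_1$ and $P$ have differentials in $\Omega_1$. Differentiating $P_b(\theta_j)=0$ gives
\[
P_b'(\theta_j)\,d(\theta_j-\theta_i)+P(\theta_j)\,d\lambda\equiv0\pmod{\Omega_1}.
\]
Both $P_b'(\theta_j)$ and $P(\theta_j)=-P_1(\theta_j)/\lambda$ are non-zero. Finally, the class of $\dlog\lambda$ does not depend on $i$.
\end{proof}

Choose a set $U_0$ of edges and ratios which gives a basis of $\Omega_1$. It contains at most $k-1$ edges. By Lemma \ref{links}, there is a set of blocks such that adding any one link to each of them gives a basis of $\Omega$. With probability $1-\xi$, use norm links. With probability $\xi$, use root links, with each pair $(i,j)$ chosen uniformly. Then apply a uniformly random element of $G$, which also moves the anchor. This is our random basis.

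Let $\gamma$ be as in Lemma \ref{inertia}, let $t=\ind(\gamma)$, and let $\ol t$ be the index of $\gamma$ as a permutation of the blocks. Then $\ol t=v_p(\disc K)$, and $t-k\ol t\geq0$ is the valuation of $\disc L/(\disc K)^k$. By Theorem \ref{counting}, the first assertion of Theorem \ref{imprimitive} follows from
\begin{equation}\label{cost}
c_p\leq\left(\beta-\frac{\xi(k-1)}n\right)\ol t+\left(\alpha+\frac{\xi(m-1)}n\right)(t-k\ol t).
\end{equation}
If $\ol t\geq2$, then this is clear, since $c_p\leq1$ and the first coefficient is at least $1/2$.

\medskip\noindent\emph{The case $\ol t=0$.}
All ratios and links are units, and $\gamma$ fixes each $P_b$. Let $t_a$ be the index of $\gamma$ on $B_a$, and suppose that the anchor is $B_a$. Then
\begin{equation}\label{split}
\max_{u\in U}\delta_p(u)\leq\chi+\sum_j(1-1/\ell_j),
\end{equation}
where $j$ runs over the ends outside the anchor of the root links in $U$, and $\chi$ is as follows. If $t_a=0$, then $\chi=0$. If $t_a\geq2$, then $\chi=1\leq t_a/2$. If $\gamma$ acts on $B_a$ as a transposition $(i\,i')$, then $\chi=1$ when the edge joining $i$ and $i'$ lies in $U$, and $\chi=1/2$ otherwise.

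The sum in (\ref{split}) has expectation at most $\xi(m-1)t/n$. To bound $\bE\chi$, let $G_1\leq S_k$ be the transitive group induced on $B_1$ by its stabilizer. If $G_1=S_k$, then a given edge of the anchor lies in $U$ with probability at most $(k-1)/\binom k2=2/k$. Hence
\[
\bE\chi\leq\frac{t}{2m}\left(1+\frac2k\right)=\alpha t.
\]
If $G_1\neq S_k$, then the graph of transpositions in $G_1$ is disconnected, so its complement is connected. We then take the edges of $U_0$ from the complement, and obtain $\bE\chi\leq t/(2m)\leq\alpha't$.

\medskip\noindent\emph{The case $\ol t=1$.}
Say that $\gamma$ exchanges $B_a$ and $B_b$. Let its index on $B_a\cup B_b$ be $k+t''$, and put $t'=t-k$. Then $\gamma^2$ preserves every block and $\ind(\gamma^2)\leq2t'$. Let $\ell_j'$ denote the cycle lengths of $\gamma^2$. An orbit of $\gamma$ is at most twice as long as an orbit of $\gamma^2$, so
\[
\max_{u\in U}\delta_p(u)\leq\frac12+\frac{\chi'}2+\frac12\sum_j(1-1/\ell_j').
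\]
Here $\chi'=0$ if $U$ consists of units and $\gamma^2$ is trivial on the anchor, and $\chi'=1$ otherwise. The last term has expectation at most $\xi(m-1)t'/n$.

There are at most $t'-t''$ anchors other than $B_a$ and $B_b$ for which $\chi'=1$ is possible. Suppose that $t''=0$ and that the anchor is $B_a$. Then $v_p(P_b(\theta_i))=1/2$ for all $i\in B_a$, so the ratios are units. Only the link to $B_b$ can fail to be a unit, and this has probability at most $1-\xi+\xi/k$. The same holds with $a$ and $b$ exchanged, so
\[
\bE\chi'\leq\frac{t'}m+\frac2m\left(1-\xi+\frac\xi k\right).
\]
If $t''\geq1$, then $\bE\chi'\leq(t'+1)/m$, which implies the same bound because $\xi\leq1/2$. This proves (\ref{cost}), even with $1/(2m)$ in place of $\alpha$.

\medskip\noindent\emph{Replacing $\alpha$ by $\alpha'$.}
Note that $\alpha'=\frac1{2m}\bigl(1+(k-2)/\binom k2\bigr)$. We only needed $\alpha$ when $\ol t=0$ and $G_1=S_k$. Even then, $\alpha'$ suffices if $U_0$ contains at most $k-2$ edges. Assume that $G_1=S_k$ and that the polynomials in $A$ are not of the form $g\circ h$.

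Not all ratios equal $1$. Indeed, the $P_b$ would otherwise differ by constants, and we would have $f=g\circ h$ with $h=P_1-P_1(0)$ and $g=\prod_b(x+P_b(0))$, both in $\bZ[x]$. Observe also that if $\ol t=0$ and $\gamma$ acts on the anchor as $(i\,i')$, then every ratio $\psi=P_b(\theta_i)/P_b(\theta_{i'})$ satisfies
\begin{equation}\label{ratio}
v_p(\psi-1)\geq v_p(\theta_i-\theta_{i'})=1/2.
\end{equation}

Suppose first that all ratios have differential zero, so that they are algebraic over $F_0$. Since $G_1=S_k$, every pair $i,i'$ in every block has a ratio $\psi\neq1$. Multiply $Q_0$ by the numerators and denominators of the non-zero coefficients of the minimal polynomials over $F_0$ of these elements $\psi-1$. By (\ref{ratio}), the case $t_a=1$ no longer occurs for $p\nmid Q_0$. Hence $\alpha'$ suffices.

Suppose next that $d\psi\neq0$ for some ratio $\psi$, belonging to the pair $i,i'$. Build $U_0$ greedily, starting with $\psi$ and then trying $\theta_i-\theta_{i'}$. If this edge is rejected, then $U_0$ has at most $k-2$ edges and we are done. Otherwise, consider a factor $U$ of our form and a prime with $\ol t=0$ at which $\gamma$ acts on the anchor as the transposition of this edge. In that factor, we change the presentation by writing
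\[
\dlog\psi=\frac{\psi-1}{\psi}\,\dlog(\psi-1).
\]
By (\ref{ratio}), the factor now costs at most $1-1/2=1/2$. So only the other $k-2$ edges can give $\chi=1$, and again $\alpha'$ suffices.\qed

\subsection{Proof of Theorem \ref{primitive}}

Put $e'=1/4+1/n$. By Theorem \ref{counting}, it is enough to find a form with $c_p\leq(e'-\delta)\ind(\gamma)$ for $p>n$. All costs below are at most $1$, so we may assume that $\ind(\gamma)\leq3$. A primitive group is $S_n$ if it contains a transposition, and contains $A_n$ if it contains a $3$-cycle \cite[Theorem 3.3A]{DM}. Hence $\gamma$ has type $(2,2)$, $(2,2,2)$, or $(4)$, or else $G=A_n$ and $\gamma$ is a $3$-cycle.

We use a random basis of differences $\theta_i-\theta_j$, viewed as edges of the complete graph on the roots. If $d=n-1$, take a uniformly random spanning tree. If $d<n-1$ and $G\neq A_n$, choose a $G$-orbit of edges with probability proportional to its size. The orbit is a connected graph because $G$ is primitive, so it contains a basis. Take a random $G$-translate of this basis. If $G=A_n$, put $s=d+1$. The differences within some set of $s$ roots give a basis, and hence so do those within any such set. Take a uniformly random set $I$ of $s$ roots, and a uniformly random spanning tree on $I$.

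In all cases, each edge occurs with probability $d/\binom n2\leq2/n$. When equality holds, any two edges occur together with positive probability. So at least one of $j\geq2$ given edges occurs with probability at most $2j/n-\delta$. For the three types, the cost is therefore smaller by a constant than
\[
\frac12+\frac12\cdot\frac4n=2e',\qquad\frac12+\frac12\cdot\frac6n<3e',\qquad\frac34+\frac14\cdot\frac{12}n=3e',
\]
respectively.

It remains to treat $G=A_n$ and $\gamma=(i\,j\,l)$. Let $\nu$ be the number of edges of the tree which lie inside $\Gamma=\{i,j,l\}$. The corresponding factor costs nothing if $I\cap\Gamma$ is empty. It costs at most $2/3+\nu/3$ if $I\cap\Gamma$ has one or two elements, and this has probability $3s(n-s)/(n(n-1))$.

Suppose that $\Gamma\subset I$. Adjoin a primitive cube root of unity $\zeta$ to $E$, and put $z_\pm=\theta_i+\zeta^{\pm1}\theta_j+\zeta^{\mp1}\theta_l$. Rewrite the factor in terms of $z_+$, $z_-$, and the $\theta_o-\theta_i$ for $o\in I\setminus\Gamma$. This is a linear change of coordinates, and it introduces a coefficient of valuation $v_p(z_+z_-)-\nu/3$. The product $z_+z_-$ is fixed by $\gamma$ and is not a unit, so its valuation is at least $1$. The factor thus costs at most $\nu/3$. Since $\bE\nu=3(s-1)/\binom n2$, we obtain
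\[
c_p\leq\frac{2s(n-s)+2(s-1)}{n(n-1)}\leq\frac{n+3}{2n}<2e'.
\]
This completes the proof.\qed

\section{The number of composite polynomials in the cusps}\label{cusp section}

Let $g$ and $h$ be real, with $g\circ h$ separable, and let $\eta_1,\dots,\eta_m$ be the roots of $g$. The block $B_a$ now consists of the roots of $h-\eta_a$. Put
\[
D=|\Delta(g)|,\qquad R=\prod_{a=1}^m|\Delta(h-\eta_a)|,\qquad S=\frac{R^{m-1}}{D^{k-1}},
\]
so that $|\Delta(g\circ h)|=D^kR$. Let $\rho_+$ and $\rho_-$ be the largest and smallest distances between two roots in a common block, and put $Z_h=\rho_+/\rho_-$. Let $Z_g$ be the ratio of the largest to the smallest distance between roots of $g$, and put $Z=\max(Z_g,Z_h)$. All blocks have centroid $-h_1/k$, so every root lies within $\rho_+$ of this point.

We call $(g,h)$ a \emph{maximal pair} if $g,h\in\bZ[x]$ are normalized and $g\circ h$ is maximal. Each normalized maximal polynomial of the form $g\circ h$ comes from exactly one maximal pair. If $\theta$ is a root and $\eta=h(\theta)$, then $1,\theta,\dots,\theta^{k-1}$ is a basis of $\bZ[\theta]$ over $\bZ[\eta]$. It follows that $g$ is also maximal.

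Volumes are taken with $g_1$ and $h_1$ fixed, and by translation they do not depend on these two values. We shall use Davenport's lemma \cite{Dav}, in the form given in \cite[Section 3.1]{TX}: in a bounded semi-algebraic set of bounded complexity, the number of lattice points differs from the volume by $O(1)$ times the largest of $1$ and the volumes of the proper coordinate projections.

In the next two statements we allow $m=1$ and $g=x$.

\begin{proposition}\label{fibre}
Let $C,M\geq1$ and $R_0\geq2$. Uniformly in $g$ with $|\Delta(g)|\leq R_0^C$, the number of maximal pairs $(g,h)$ with $R\leq R_0$ and $Z_h\geq M$ is $O_C(R_0^\alpha M^{-\delta})$, where $\delta=\delta(n,C)$.
\end{proposition}

For a spanning tree $\tau$ on $B_a$, put
\[
\Phi(a,\tau)=|\Delta(h-\eta_a)|^{1/2}\prod_{ij\in\tau}|\theta_i-\theta_j|.
\]
With $g$ and $h_1$ fixed, the Vandermonde determinant gives
\begin{equation}\label{jacobian}
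dh_2\wedge\cdots\wedge dh_k=\phi\bigwedge_{ij\in\tau}\dlog(\theta_i-\theta_j),\qquad\text{where }|\phi|\asymp\Phi(a,\tau).
\end{equation}

\begin{lemma}\label{volume}
We have $\min_{a,\tau}\Phi(a,\tau)\leq R^\alpha Z_h^{-\delta}$. Moreover, uniformly in real separable $g$,
\[
\Vol\{h:R\leq R_0,\ Z_h\geq M\}\ll R_0^\alpha M^{-\delta}.
\]
\end{lemma}

\begin{proof}
The quantities $\log\Phi(a,\tau)$ are linear forms in the logarithms of the distances within blocks, and their mean is $\alpha\log R$. They are all equal only if all of these distances are equal. To see this, first exchange two edges of a tree, and then compare blocks. By homogeneity and compactness, the mean exceeds the minimum by at least $\delta\log Z_h$.

Label the roots semi-algebraically, and divide the space of $h$ into cells on which each distance within a block lies in a dyadic interval. On each cell, the absolute value of the wedge product in (\ref{jacobian}) has integral $O(1)$. Indeed, after rescaling and taking real and imaginary parts, it is bounded by a sum of Jacobians of semi-algebraic maps of bounded complexity into a bounded box. So a cell has volume $O(R^\alpha Z_h^{-\delta})$. There are $(\log 3Z_h)^{O(1)}$ cells with given dyadic sizes of $R$ and $Z_h$, and the lemma follows by summation.
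\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
Let $\ep>0$ be small. We first count the pairs with $Z_h\geq R_0^\ep$. Use the setting of Subsection \ref{random} with $X=R_0$, and put the coefficients of $g$ in $F_0$. Then $d\leq k-1$.

If $d<k-1$, then the set $U_0$ of Subsection \ref{imp proof} has at most $k-2$ edges. Taking $\xi=0$ and $Q_0=n!\Delta(g)$ there, we obtain the bound $R_0^{\alpha'+o(1)}$.

If $d=k-1$, apply Theorem \ref{counting} to $dh_2\wedge\cdots\wedge dh_k$, with $Q_0=1$. At a prime $p$, write $dh_j=u_j\dlog u_j$, where $u_j\in\{h_j,h_j+1\}$ is a $p$-adic unit. This costs nothing. At infinity, use (\ref{jacobian}) and Lemma \ref{volume}. We obtain the bound $R_0^{\alpha-\delta\ep+o(1)}$.

The pairs with $Z_h<R_0^\ep$ satisfy $h_j\ll(\rho R_0^\ep)^j$, where $\rho=R_0^{1/(n(k-1))}$. Note that $\rho^2\rho^3\cdots\rho^k=R_0^\alpha$. By Davenport's lemma and Lemma \ref{volume}, those with $Z_h\geq M$ number $O(R_0^\alpha M^{-\delta}+R_0^{\alpha+O(\ep)}\rho^{-2})$.

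In total we have $O(R_0^\alpha(M^{-\delta}+R_0^{-\delta}))$ pairs. This suffices, since by Lemma \ref{height} there are none unless $M\leq R_0^{O_C(1)}$.
\end{proof}

From now on $m\geq2$ again. The case $m=1$ of Proposition \ref{fibre}, applied in degree $m$, bounds the number of choices of $g$. So for $D_0\leq R_0^C$, we have
\begin{equation}\label{pairs}
\#\{\text{maximal pairs}:D\leq D_0,\ R\leq R_0,\ Z\geq M\}\ll_CD_0^\beta R_0^\alpha M^{-\delta}.
\end{equation}
By Lemma \ref{volume}, the same bound holds for the volume, for all $D_0,R_0>0$. In particular $v_k$ is finite. When $k<m$, we need one more estimate.

\begin{proposition}\label{tail}
Let $k<m$. Consider the set of $(g,h)$ with $D^kR\leq X$ which fail at least one of the conditions
\begin{equation}\label{core}
D^kR\geq X/M,\qquad Z\leq M,\qquad1/M\leq S\leq M.
\end{equation}
It has volume $O(M^{-\delta}X^e)$, and it contains $O(M^{-\delta}X^e)+o(X^e)$ maximal pairs as $X\to\infty$.
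\end{proposition}

\begin{proof}
Restrict $D$ and $R$ to dyadic intervals. By (\ref{exponents}), we have $D^\beta R^\alpha=(D^kR)^eS^{-\xi_0/n}$. We claim that if $S\leq1$, then this piece has volume $O(D^\beta R^\alpha S^{1/(2n)})$.

Choose a block $B_a$, a tree $\tau$ on it, a root $i\in B_a$, and a root $j_b\in B_b$ for each $b\neq a$. Modulo the differentials of the edges in $B_a$, we have $d(\eta_b-\eta_a)\equiv h'(\theta_{j_b})\,d(\theta_{j_b}-\theta_i)$. Hence the volume form in $(g,h)$ is a wedge product of logarithmic differentials of root differences, times a coefficient of size
\[
D^{1/2}\,\Phi(a,\tau)\prod_{b\neq a}|h'(\theta_{j_b})|\,|\theta_{j_b}-\theta_i|.
\]
The geometric mean of this quantity over all choices is $D^{1/2+1/n}R^{\alpha+(m-1)/n}$, which equals $D^\beta R^\alpha S^{1/n}$.

All distances between roots are at most $2\rho_+$, and $\prod_{j\in B_b}|\theta_j-\theta_i|=|\eta_a-\eta_b|$. So for $S\leq1$, the ratio of any two distances is at most $(2Z)^{O(1)}$. Dividing into cells as in Lemma \ref{volume}, we find that the part with $Z\leq S^{-C}$ has volume $O_C(D^\beta R^\alpha S^{1/(2n)})$. For large $C$, the volume version of (\ref{pairs}) bounds the rest. This proves the claim.

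Since $0<\xi_0<1/2$, we deduce that the part of the piece with $Z\geq M'$ has volume
\[
\ll(D^kR)^e\bigl(M'\max(S,1/S)\bigr)^{-\delta}\qquad\text{for all }M'\geq1.
\]
Summing over the pieces gives the first assertion.

Now let $\ep>0$ be small. By Theorem \ref{imprimitive} with $\xi\in\{0,\xi_0,1/2\}$, only $o(X^e)$ maximal pairs have $D^kR\leq X^{1-\ep}$ or $\max(S,1/S)\geq X^\ep$. By (\ref{pairs}), only $o(X^e)$ of the others have $Z\geq X^{C\ep}$, for a suitable $C=C(n)$. The remaining pairs satisfy
\[
h_j\ll T^jX^{O(\ep)}\quad\text{and}\quad g_j\ll T^{kj}X^{O(\ep)},\qquad\text{where }T=X^{1/(n(n-1))}.
\]
We have $\prod_{j=2}^kT^j\prod_{j=2}^mT^{kj}=X^e$. Davenport's lemma therefore applies with an error $O(X^{e+O(\ep)}T^{-2})$, which is $o(X^e)$.
\end{proof}

The set defined by (\ref{core}) and $D^kR\leq X$ is bounded, so $v_{k,m}$ is finite for $k<m$.

\section{Counting monogenic fields by discriminant}\label{count section}

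\subsection{A square-free sieve}

Whether $\bZ_p[x]/(g\circ h)$ is maximal depends only on $g$ and $h$ modulo $p^2$. For fixed $g_1$ and $h_1$, let $\mu_{g_1,h_1}$ be the product over $p$ of the densities of this condition. For fixed $g$ and $h_1$, define $\mu_{h_1}(g)$ in the same way. The condition is invariant under $h(x)\mapsto h(x+t)$ and under $(g(x),h)\mapsto(g(x+t),h-t)$. By the Chinese remainder theorem,
\[
\sum_{g_1=0}^{m-1}\sum_{h_1=0}^{k-1}\mu_{g_1,h_1}=n\mu\qquad\text{and}\qquad\sum_{h_1=0}^{k-1}\mu_{h_1}(g)=k\mu(g).
\]

\begin{proposition}\label{sieve}
Fix $g_1$, $h_1$, and $\ep>0$. Let $\mathcal B$ be a box in the remaining coefficients, centred at the origin, with sides between $X^\ep$ and $X^{1/\ep}$. Let $\mathcal R\subset\mathcal B$ be semi-algebraic of bounded complexity. Then $\mu_{g_1,h_1}\Vol(\mathcal R)+o(\Vol\mathcal B)$ maximal pairs lie in $\mathcal R$, uniformly as $X\to\infty$. All but $o(\Vol\mathcal B)$ of them have Galois group $S_k\wr S_m$.

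The same holds for a fixed maximal $g$ and $k\geq3$, with density $\mu_{h_1}(g)$ and group $S_k\wr\Gal(g)$. Both $\mu$ and $\mu(g)$ are positive.
\end{proposition}

\begin{proof}
For separable $g$, the $\Delta(h-\eta_a)$ are distinct irreducible polynomials in $h_2,\dots,h_k$ over $\bC$. So the geometric monodromy group contains a transposition supported in each block, and it equals $S_k^m$. The assertions on Galois groups now follow from Hilbert's irreducibility theorem, since a thin set occupies an arbitrarily small proportion of the classes to a suitable modulus \cite[Section 3.6]{Ser}.

It also follows that $P=\Delta(g)\prod_a\Delta(h-\eta_a)$ has no repeated non-constant factor. If $p^2\nmid P$, then $\bZ[\eta]$ is maximal at $p$ and the relative discriminant of $h-\eta$ is square-free above $p$. So $g\circ h$ is maximal at $p$. Davenport's lemma handles the congruence conditions at the primes $p\leq M$. It remains to show that the points of $\mathcal B$ with $p^2\mid P$ for some $p>M$ have upper density tending to zero as $M\to\infty$.

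The common zeros of $P$ and its partial derivatives have codimension at least two. So the case where $p$ divides all of the partial derivatives is covered by Ekedahl's sieve, which is valid in any boxes whose sides tend to infinity \cite[Lemma 5.1]{Poo}. In the remaining case, the primes $M<p\leq X^{\ep/2}$ remove a proportion $O(\sum_{p>M}p^{-2})$.

For $p>X^{\ep/2}$, we use Theorem \ref{counting} in the role that the $abc$ conjecture plays in \cite{Gra,Poo}. Write $x_j$ for the coordinates, and suppose that these primes remove a positive proportion of $\mathcal B$. The points removed then form a set $A$ which is dense in the whole affine space. Take $\sigma=\bigwedge dx_j$. At one offending prime $p$, choose $j$ with $p\nmid\partial P/\partial x_j$ and replace $dx_j$ by $P(\partial P/\partial x_j)^{-1}\dlog P$. Treat the other coordinates and the other primes as in Proposition \ref{fibre}. The cost is at most $-1$ at $p$, and zero at all other primes. At infinity take $\phi=\prod x_j$. We obtain $\#A\leq X^{-\ep/2+o(1)}\Vol\mathcal B$, which is a contradiction.

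The local densities are $1-O(p^{-2})$, so for positivity we only need one suitable $h$ for each prime $p$ and each maximal $g$. If $p\mid k$, take $h=x^k+x$. Otherwise take $h=x^k+c$ with $p^2\nmid g(c)$. One of $c=0$ and $c=p$ will do, because $g\notin(p,x)^2$. In both cases $h-\eta$ is separable or Eisenstein at every prime above $p$.
\end{proof}

\subsection{The number of maximal pairs}

\begin{proposition}\label{pair count}
The number of maximal pairs with $|\Delta(g\circ h)|\leq X$ is asymptotic to $w\,c_{k,m}X^e$ if $k\neq m$, and to $w\,c_{k,m}X^e\log X$ if $k=m$.
\end{proposition}

\begin{proof}
In each case we count the pairs in a \emph{main region}, depending on a large parameter $M$. We let $X\to\infty$ first, and then $M\to\infty$.

\emph{The case $k<m$.} The main region is given by (\ref{core}). It lies in a box of volume $O_M(X^e)$. By Proposition \ref{tail} and homogeneity, its volume is $(v_{k,m}+O(M^{-\delta}))X^e$. Propositions \ref{tail} and \ref{sieve} then give the main term $n\mu v_{k,m}X^e$.

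\emph{The case $k>m$.} Here $e=\alpha$ and $\beta<k\alpha$. The main region is given by $D\leq M$ and $Z_h\leq M$. By Theorem \ref{imprimitive} with $\xi=0$, only $o(X^e)$ pairs have $D>X^{1/(2k)}$. By (\ref{pairs}), the other pairs outside the main region number $O(M^{-\delta}X^e)$. There are $O(D_0^\beta)$ polynomials $g$ with $D\leq D_0$, so the series in Theorem \ref{MT} converges.

Fix $g$, put $R_0=X/D^k$, and divide the roots of $g\circ h$ by $R_0^{1/(n(k-1))}$. The main region becomes bounded, and the rescaled $\eta_a$ tend to zero. In the limit, the condition $R\leq R_0$ becomes $|\Delta(h)|\leq1$. Thus
\begin{equation}\label{h volume}
\Vol\{h:R\leq R_0,\ Z_h\leq M\}=\bigl(v_k+O(M^{-\delta})+o(1)\bigr)(X/D^k)^\alpha.
\end{equation}
Apply Proposition \ref{sieve}, and sum over $h_1$ and $g$.

\emph{The case $k=m$.} Here $e=\alpha$ and $\beta=k\alpha$. The main region is given by
\[
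Z\leq M\qquad\text{and}\qquad X^{1/M}\leq D\leq X^{1/(k+1)-1/M}.
\]
If $D\geq X^{1/(k+1)+1/M}$, then $S\leq X^{-1/M}$. By Theorem \ref{imprimitive} with $\xi=1/2$, there are $o(X^e)$ such pairs. By (\ref{pairs}), the other pairs outside the main region number $O(M^{-\delta}X^e\log X)$.

The part of the main region with $D$ in a dyadic interval lies in a box of volume $O_M(X^e)$, to which Proposition \ref{sieve} applies. The upper bound on $D$ ensures that the rescaled $\eta_a$ still tend to zero, so (\ref{h volume}) holds uniformly. Since $\Vol\{g:|\Delta(g)|\leq D\}=v_kD^\beta$, the main term is
\[
n\mu\int_1^{X^{1/(k+1)}}v_k\frac{X^e}{D^\beta}\,d(v_kD^\beta)=\frac{k(k+2)}{2(k+1)}\,v_k^2\,\mu\,X^e\log X.\qedhere
\]
\end{proof}

\subsection{From counting polynomials to counting fields}

\begin{lemma}\label{unique}
Fix $M$. For all but a proportion $o(1)$ of the maximal pairs in the main region, exactly $w$ maximal pairs in that region define the same field.
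\end{lemma}

\begin{proof}
Suppose that $(g,h)$ and $(g^*,h^*)$ define the same field $L$, with generators $\theta$ and $\theta^*$. By Proposition \ref{sieve}, we may assume that the Galois group contains $S_k^m$. Then $L$ has only one subfield $K$ of degree $m$, so the two pairs have the same $R$. We may assume that $R\to\infty$. For both generators, all distances within blocks are $\asymp_M\rho$, where $\rho=R^{1/(n(k-1))}$.

Write $\theta^*=c_0+c_1\theta+\cdots+c_s\theta^s$, with $c_i\in\cO_K$, $c_s\neq0$, and $1\leq s<k$. Each conjugate of $c_s$ is a divided difference of order $s$ within a block, so it is $O_M(\rho^{1-s})$. Hence $s=1$, and $c_1$ lies in a finite set of algebraic integers depending only on $M$.

We claim that $c_1\in\bQ$ for almost all pairs. If $k\leq m$, then $K$ almost always has Galois group $S_m$, and its discriminant tends to infinity. So $\bQ(c_1)=\bQ$.

If $k>m$, then $k\geq3$, and $\eta=h(\theta)$ and $\eta^*=h^*(\theta^*)$ lie in a finite set. Translate $h-\eta$ and $h^*-\eta^*$ to have trace zero, and let $a_j$ and $a_j^*$ be their coefficients. Then $a_j^*=c_1^ja_j$. Once $\eta$ and $\eta^*$ are given, each of $a_j$ and $a_j^*$ lies in a fixed coset of $\bQ$. If $c_1\notin\bQ$, then $c_1^j\notin\bQ$ for $j=2$ or $j=3$, which leaves at most one value for $a_j$. So $h$ lies on one of finitely many hyperplanes, and the claim follows.

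Now let $c_1\in\bQ$. Taking the trace to $K$ shows that $c_0\in\bQ$. Hence $\theta^*\in\pm\theta+\bZ$. The main region is preserved by $\theta\mapsto-\theta$. For $k=2$, the element $-\theta-h_1$ is conjugate to $\theta$, so both signs give the same pair. For $k\geq3$, they give the same pair only if the trace-zero translate of $g\circ h$ has no term in $x^{n-3}$. This again confines the pair to a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
By Theorem \ref{structure thm}, all but $O(X^{e-\delta})$ of the fields counted by $N_{k,m}(X)$ come from maximal pairs. Conversely, each maximal pair with $|\Delta(g\circ h)|\leq X$ gives such a field. The proportion of pairs outside the main region tends to zero with $1/M$. The theorem now follows from Proposition \ref{pair count} and Lemma \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vdW thm}]
By Theorem \ref{primitive}, the primitive groups contribute $O(X^{1/4+1/n-\delta})$. Every other field is counted by some $N_{k,m}(X)$ with $km=n$. For $k\geq m$ we have $e_{k,m}=(k+2)/(2n)$. For $k<m$, relation (\ref{exponents}) gives $e_{k,m}<\beta/k=(m+2)/(2n)$. Hence $e_{k,m}\leq1/4+1/n$, with equality exactly when $m=2$. This proves the assertions for $n\geq5$.

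For $n=4$, we have $v_2=1/2$ and so $c_{2,2}=\mu/3$. Almost all of the fields have group $S_2\wr S_2\simeq D_4$. It remains to compute $\mu$.

Suppose that $p$ is odd, or that $p=2$ and $h_1$ is even. Then a translation turns $g\circ h$ into $x^4+bx^2+c$, with $(b,c)$ uniform in $\bZ_p^2$. For odd $p$, this is maximal exactly when $p^2$ divides neither $c$ nor $b^2-4c$, which has probability $1-2p^{-2}+p^{-3}$. For $p=2$, Dedekind's criterion gives the probabilities $1/2$, $1/2$, $1/4$, and $3/4$ in the classes $(b,c)\equiv(0,0)$, $(0,1)$, $(1,0)$, and $(1,1)$ modulo $2$. Their mean is $1/2$.

If $p=2$ and $h_1$ is odd, then $h-\eta$ is separable modulo $2$. So $g\circ h$ is maximal at $2$ exactly when $g$ is, which has probability $3/4$. The factor at $2$ is therefore $5/8$, and this also equals $1-(2p-1)/p^3$.
\end{proof}

\end{document}
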